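# On the extremal cuts of high dimensional random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum cut and the minimum bisection, to second order, of the random geometric graph with $n$ vertices, edge density $p$ and dimension $d$. Suppose that $np\to\infty$, $p\le n^{-c}$ and $d\gg\log n$. In this whole range the maximum cut is $n^2p/4+(P_*+o(1))\frac n2\sqrt{np}$, where $P_*$ is Parisi's constant, as for Erdős–Rényi graphs. The minimum bisection has a phase transition at $d\asymp np\log(1/p)$, and we find its value on both sides. These results come from a Gaussian equivalence theorem for kernel matrices, which applies to all partitions of the vertices at once. For graphs sampled from a general kernel, we give a necessary and sufficient condition for this equivalence.

## 1. Introduction

Many methods of data analysis first join similar observations by an edge and then partition the resulting graph. To judge the output, one has to know how good a partition can be found when the data are pure noise.

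For graphs with independent edges this is understood. Dembo, Montanari and Sen [7] proved that, when the average degree is large, the extremal cuts of Erdős–Rényi and random regular graphs are governed by the ground state energy $P_*\approx0.763$ of the Sherrington–Kirkpatrick (SK) model.

The edges of a similarity graph are dependent. The standard null model is the high dimensional random geometric graph [9]. In very high dimension it is close in total variation to the Erdős–Rényi graph [10, 11], and the answer transfers. This route is closed when $d\ll(np\log(1/p))^3$, because triangle counts then separate the two models [10, 11]. In that range, eigenvalue estimates [12, 13] give bounds on the cuts but not the sharp constants. To our knowledge, finding these constants has remained open. We solve this problem for sparse graphs.

### 1.1. Generic formula for cuts

Let $x_1,\dots,x_n$ be independent samples from a probability space $(\mathcal X,\nu)$. For a symmetric kernel $Q$ on $\mathcal X$, define
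$$\mathbf J[Q]_{ij}=n^{-1/2}Q(x_i,x_j)\quad(i\ne j),\qquad \mathbf J[Q]_{ii}=0 .$$
Let $W$ be a symmetric $\{0,1\}$-valued kernel with mean $p\le1/2$. The *graph sampled from $W$* joins $i\neq j$ when $W(x_i,x_j)=1$. Write $\mathsf e$ for its number of edges, and put
$$K=\frac{W-p}{\sqrt{p(1-p)}},\qquad \Theta=\frac n2\sqrt{np(1-p)} .$$
For $y\in[-1,1]^n$ we have
$$\mathrm{cut}(y):=\frac12\sum_{\{i,j\}\text{ edge}}(1-y_iy_j)=\frac{\mathsf e}2-\frac p4\Big(\Big(\sum_iy_i\Big)^2-|y|^2\Big)-\Theta\,\frac{y^\top\mathbf J[K]y}{2n}.\tag{1.1}$$
MaxCut is the maximum of this function over $\{\pm1\}^n$. By multilinearity it is also the maximum over $[-1,1]^n$. MinBis is the minimum over *balanced* sign vectors, those with $|\sum_iy_i|\le1$.

### 1.2. Mathematical model

In the *random geometric graph*, $\nu$ is uniform on the sphere of radius $\sqrt d$ in $\mathbb R^d$ and $W(x,y)=1\{\langle x,y\rangle\ge t\sqrt d\}$. The threshold $t\geq 0$ is determined by $p$. We write $\Lambda=\log(1/p)$, and $\mathbf X$ for the matrix with rows $x_i$.

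Our general theorem concerns kernels $L+R$, where $L$ is a Gram kernel and $R$ is a remainder. Define the cut norm
$$\|Q\|_\square=\sup_{|g_1|,|g_2|\le1}|\mathbb E\,g_1(x)Q(x,y)g_2(y)| .$$

**Assumption 1.1.**

1. $L(x,y)=\gamma n^{-1/2}\langle\phi(x),\phi(y)\rangle$, where $\gamma=O(1)$ and $\phi:\mathcal X\to\mathbb R^D$ has orthonormal coordinates in $L^2(\nu)$. Moreover $D=O(n)$, and the matrix $\Phi$ with rows $\phi(x_i)$ satisfies $\mathbb E\|\Phi\|^4=O(n^2)$. The case $L=0$ is allowed.
2. $\sqrt n\,\|R\|_\square\to0$.
3. $\|L\|_4^4+\|R\|_4^4=o(n)$, and $\|L^2-a^2\|_\square+\|R^2-b^2\|_\square\to0$ for some bounded sequences $a,b\ge0$. Squares are pointwise.

### 1.3. Our contribution and relevant existing results

We follow the plan of Ding and Wu [1], who build on El Karoui [2]. To analyze a nonlinear algorithm on noise, they separate a Gram matrix and some low rank terms from the kernel matrix and dispose of the remainder. They then use invariance and independence to reach a standard random matrix model.

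Two obstacles arise for cuts. The remainder is not small, since for a sparse graph it carries almost all of the variance. Also, a cut is not a function of the spectrum.

For dense inner product kernels, the remainder is known to affect the *spectrum* like an independent Wigner matrix [3, 4, 5]. The idea that a nonlinearity acts as independent noise goes back to a heuristic of Sompolinsky [6]. Universality of *optimization problems* is known for independent entries [8], and for independent rows that satisfy a central limit theorem [14, 15]. A symmetric kernel matrix has neither property.

Our first contribution is to show that the remainder can be replaced by an independent Gaussian matrix in all the partition problems of Section 2.1. No smoothness or geometry is required. For graphs, the hypothesis is also necessary.

Our second contribution is the solution of the two cut problems for sparse geometric graphs. They see the geometry at very different dimensions.

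Several tools are borrowed:

- The trigonometric interpolation, with polynomial approximation of a Gibbs denominator, is taken from Montanari and Saeed [15].
- Profiles are modeled on the action convergence of Backhausz and Szegedy [16].
- Lemma 4.1 is a variant of the sampling bounds of Rudelson and Vershynin [17].

The main new ingredient is Proposition 4.5, a central limit theorem that holds for all spin configurations simultaneously.

### 1.4. Notation and organization

All objects may depend on $n$, and limits are taken as $n\to\infty$. The constant $C$ may change from line to line, and $o_P(1)$ denotes a term that tends to zero in probability. For a kernel, $\|Q\|_r$ is the $L^r(\nu\otimes\nu)$ norm and $\|Q\|_{\rm op}$ is the operator norm on $L^2(\nu)$. Thus $\|Q\|_\square\le\|Q\|_{\rm op}\le\|Q\|_2$. The symbol $\mathbb E_x$ integrates over a fresh sample $x$.

The matrix $\mathbf G$ is symmetric, has zero diagonal, and has independent $N(0,1/n)$ entries above the diagonal. It is independent of the $x_i$. Finally,
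$$e(\mathbf A)=\max_{\sigma\in\{\pm1\}^n}\frac{\sigma^\top\mathbf A\sigma}{2n},$$
and $e_0(\mathbf A)$ is the same maximum over balanced $\sigma$.

Section 2 gives background, Section 3 states the results, and Section 4 proves them. Section 5 discusses what remains open. The technical lemmas are proved in Appendices A–C.

## 2. Background

### 2.1. Profiles of a matrix

Fix $q\geq1$ and a finite set $\Sigma\subset[-1,1]^q$. Let $\mathcal L_n$ be a nonempty deterministic family of at most $e^{O(n)}$ measurable *labels* $\ell:\mathcal X\to[-1,1]^q$. A configuration is a pair $\omega=(\ell,\sigma)\in\mathcal L_n\times\Sigma^n$. Its *profile* under a symmetric matrix $\mathbf A$ is
$$\mu_{\mathbf A}(\omega)=\frac1n\sum_i\delta_{(\ell(x_i),\,\sigma_i,\,h_i)},\qquad h_i=\sum_j\mathbf A_{ij}\sigma_j .$$
For a function $\Psi$ of probability measures that is continuous in the Wasserstein distance $W_1$, put
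$$\mathcal F_\Psi(\mathbf A)=\frac1n\log\sum_\omega e^{n\Psi(\mu_{\mathbf A}(\omega))}.$$

**Definition 2.1.** Two sequences of random matrices $\mathbf J,\hat{\mathbf J}$ are *equivalent* if $\mathcal F_\Psi(\mathbf J)-\mathcal F_\Psi(\hat{\mathbf J})=o_P(1)$ for every choice of $q,\Sigma,\mathcal L_n$ and $\Psi$.

Replacing $\Psi$ by $\beta\Psi$ with $\beta$ large shows that equivalence implies
$$\max_\omega\Psi(\mu_{\mathbf J}(\omega))-\max_\omega\Psi(\mu_{\hat{\mathbf J}}(\omega))=o_P(1).\tag{2.1}$$

For example, let $\Sigma$ be the standard basis of $\mathbb R^q$ and $\mathbf A=\mathbf J[K]$. Then $\sigma$ is a partition into $q$ classes, and $h_i$ lists the centered numbers of neighbors of $i$ in each class. So equivalence controls both the optima and the exponential numbers of partitions with given local statistics.

### 2.2. Ground states of the SK model

Let $g$ be a standard Gaussian vector independent of $\mathbf G$. For $h\ge0$ the limit
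$$\mathsf P(h)=\lim_{n\to\infty}\mathbb E\max_{\sigma\in\{\pm1\}^n}\Big[\frac{\sigma^\top\mathbf G\sigma}{2n}+\frac hn\langle g,\sigma\rangle\Big]$$
exists and is the zero temperature limit of the Parisi formula [18, Chapter 3]. We have $P_*=\mathsf P(0)$. Define $\mathsf B(0)=P_*$ and
$$\mathsf B(\gamma)=\sup_{h\ge0}\Big\{\mathsf P(h)-\frac{h^2}{2\gamma}\Big\},\qquad\gamma>0 .$$
Formulas of this type also describe the SK model with a ferromagnetic interaction [19].

**Lemma 2.2.** We have $\mathsf P(h)\le P_*+Ch^2$. The function $\mathsf B$ is continuous and nondecreasing, and $\max(P_*,\gamma/\pi)\le\mathsf B(\gamma)\le P_*+\gamma/\pi$. There is $\gamma_c\in(0,\pi P_*]$ such that $\mathsf B(\gamma)=P_*$ exactly when $\gamma\le\gamma_c$.

The proof is in Appendix C.

## 3. Main results

### 3.1. Gaussian equivalence of kernel matrices

**Theorem 3.1.** Under Assumption 1.1, $\mathbf J[L+R]$ is equivalent to $\mathbf J[L]+b\,\mathbf G$.

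**Theorem 3.2 (Sampled graphs).** Let $np\to\infty$. Then $\mathbf J[K]$ is equivalent to $\mathbf G$ if and only if
$$\|W-p\|_\square=o\big(\sqrt{p/n}\big).\tag{3.1}$$
In that case
$$\mathrm{MaxCut}=\frac{\mathsf e}2+(P_*+o_P(1))\Theta,\qquad\mathrm{MinBis}=\frac{\mathsf e}2-(P_*+o_P(1))\Theta .$$

Necessity refers to Definition 2.1, which includes the labels. The cut formulas alone can hold without (3.1), as Theorem 3.4 shows.

### 3.2. Extremal cuts of random geometric graphs

**Theorem 3.3.** Consider the random geometric graph with $np\to\infty$, and let $\gamma=\frac{\sqrt n}d\,\mathbb E[K(x,y)\langle x,y\rangle]$.

1. If $d\gg np\Lambda$, then $\mathbf J[K]$ is equivalent to $\mathbf G$.
2. If $d\asymp np\Lambda$, then $\mathbf J[K]$ is equivalent to $\frac\gamma n(\mathbf X\mathbf X^\top-d\,\mathbf I)+\sqrt{1-\gamma^2d/n}\;\mathbf G$.

**Theorem 3.4 (Extremal cuts).** Consider the random geometric graph with $p\to0$, $np\to\infty$ and $d\gg\Lambda$.

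1. With $\gamma_n=\sqrt{2np\Lambda/d}$,
$$\mathrm{MinBis}=\frac{n^2p}4-(1+o_P(1))\,\mathsf B(\gamma_n)\,\frac n2\sqrt{np}.$$
2. If in addition $p\le n^{-c}$ or $d\ge n^c$ for some fixed $c>0$, then
$$\mathrm{MaxCut}=\frac{n^2p}4+(P_*+o_P(1))\,\frac n2\sqrt{np}.$$

**Remark 3.5.** By Lemma 2.2, the minimum bisection leaves its Erdős–Rényi value at $d=2\gamma_c^{-2}np\Lambda$. For polynomially small $p$, the maximum cut keeps its Erdős–Rényi value for every $d\gg\log n$. This holds even where the graph has many large eigenvalues produced by the geometry.

### 3.3. Proof strategy

We interpolate between $\mathbf J[R]$ and $b\mathbf G$ and isolate one vertex. The derivative along the interpolation vanishes if the fields $n^{-1/2}\sum_j\tau_jR(x,x_j)$ at that vertex are jointly Gaussian. The coefficients $\tau$ are chosen by a Gibbs measure and depend on the sample, so this must hold for all bounded $\tau$ at once.

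For a fixed $\tau$, we reveal the $x_j$ one by one and discard those that would spoil Lindeberg's argument. The probability of discarding a positive fraction is superexponentially small, which permits a union bound over $\tau$. A uniform variance estimate then puts the discarded terms back.

For the maximum cut in low dimension, we remove all spherical harmonics up to a suitable degree. This part of the kernel is positive semidefinite, so it cannot increase the cut appreciably. We then show that an optimizer for the remainder can be moved slightly so as to annihilate it.

### 3.4. An application to pseudorandom graphs

Take a regular graph with $N$ vertices, degree $pN\le N/2$, and nontrivial eigenvalues at most $\lambda$ in modulus. Then $\|W-p\|_{\rm op}\le\lambda/N$. So Theorem 3.2 applies to $n$ independently sampled vertices whenever $np\to\infty$ and $\lambda/N=o(\sqrt{p/n})$.

For the Paley graph of order $N$ and any $n\to\infty$ with $n=o(N)$, it gives
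$$\mathrm{MaxCut}=\mathsf e/2+(P_*+o_P(1))\,n^{3/2}/4 .$$
The sample uses only $O(n\log N)$ random bits.

## 4. Proofs of main theorems

### 4.1. Proof of Theorem 3.1

Let $\mathcal T_\delta$ be the set of vectors in $[-1,1]^n$ with at most $\delta n$ nonzero coordinates. Put
$$U_\delta(\mathbf A)=\frac1n\sup_{\tau\in\mathcal T_\delta}\|\mathbf A\tau\|_1,\qquad S^Q_\tau(x)=\frac1{\sqrt n}\sum_j\tau_jQ(x,x_j),\qquad V_\delta(Q)=\sup_{\tau\in\mathcal T_\delta}\mathbb E_x|S^Q_\tau(x)| .$$
Note that $U_\delta(\mathbf A)\le\sqrt\delta\|\mathbf A\|$. The next four lemmas are proved in Appendix A, and the proposition in Appendix B.

**Lemma 4.1.** For every symmetric $Q\in L^2$,
$$\|V_1(Q)\|_{L^2}\le\sqrt n\|Q\|_\square+4\|Q\|_2,\qquad\|U_\delta(\mathbf J[Q])\|_{L^2}\le4\|V_\delta(Q)\|_{L^2}+16\sqrt\delta\|Q\|_2 .$$
In particular,
$$\|U_1(\mathbf J[Q])\|_{L^2}\le4\sqrt n\|Q\|_\square+32\|Q\|_2.\tag{4.1}$$

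**Lemma 4.2.** Under Assumption 1.1 there is a kernel $R'$ such that $(L,R')$ satisfies the assumption with the same $a,b$, and
$$\sqrt n\|R'\|_{\rm op}\to0,\qquad\|U_1(\mathbf J[R-R'])\|_{L^2}\to0 .$$

For $\theta\in[0,\pi/2]$ define the interpolation and its derivative,
$$\mathbf J_\theta=\mathbf J[L]+\cos\theta\,\mathbf J[R]+b\sin\theta\,\mathbf G,\qquad\tilde{\mathbf J}_\theta=-\sin\theta\,\mathbf J[R]+b\cos\theta\,\mathbf G .$$
Let $\mathbb E'$ integrate over $x_n$ and the last row of $\mathbf G$ only.

**Lemma 4.3.** Suppose that Assumption 1.1 holds and $\sqrt n\|R\|_{\rm op}\to0$. Write $J_{nj}$ for the entries of the last row of $\mathbf J_\theta$, and let $v=a^2+b^2$. Then

1. $\mathbb E\sup_{\tau\in\mathcal T_1}\big|\mathbb E_xS^R_\tau(x)^2-b^2|\tau|^2/n\big|\to0$;
2. $\mathbb E\sup_{c\in\mathcal T_1}\mathbb E'\big|\sum_{j<n}c_j(J_{nj}^2-v/n)\big|\to0$ and $\mathbb E\sum_j|J_{nj}|^3\to0$.

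**Lemma 4.4.** Under Assumption 1.1, let $\mathbf A$ be a linear combination of $\mathbf J[L]$, $\mathbf J[R]$ and $\mathbf G$ with bounded coefficients. Then $\limsup_n\|U_\delta(\mathbf A)\|_{L^2}\le C\sqrt\delta$, and
$$\lim_{M\to\infty}\ \sup_n\ \mathbb E\sup_{\tau\in\mathcal T_1}\frac1n\sum_i|(\mathbf A\tau)_i|\,1\{|(\mathbf A\tau)_i|>M\}=0.\tag{4.2}$$

**Proposition 4.5.** Suppose that Assumption 1.1 holds and $\sqrt n\|R\|_{\rm op}\to0$. Let $\mathcal W_n$ be a deterministic family of complex functions bounded by $1$. Assume that for each $\epsilon>0$ it has an $\epsilon$-net in $L^1(\nu)$ of size $e^{O(n)}$. Then for every fixed $T$,
$$\sup_{w\in\mathcal W_n,\ \|\tau\|_\infty\le T}\Big|\mathbb E_x\big[w\,e^{\mathrm iS^R_\tau}\big]-e^{-b^2|\tau|^2/2n}\,\mathbb E_xw\Big|=o_P(1).$$

*Proof of Theorem 3.1.*

**Step 1: reductions.** By (4.2), for each $\eta>0$ there is a $W_1$-compact set that contains all profiles of $\mathbf J_0$ and $\mathbf J_{\pi/2}$ with probability at least $1-\eta$, for every $n$. By the Stone–Weierstrass theorem on this set, we may assume
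$$\Psi(\mu)=F\Big(\int\psi\,d\mu\Big),$$
with $F$ a polynomial and $\psi$ a smooth, compactly supported, vector-valued function. Write $\mathcal F=\mathcal F_\Psi$. Then
$$|\mathcal F(\mathbf A)-\mathcal F(\mathbf A')|\le CU_1(\mathbf A-\mathbf A')\le C\|\mathbf A-\mathbf A'\|.\tag{4.3}$$
By Lemma 4.2 we may also assume $\sqrt n\|R\|_{\rm op}\to0$.

**Step 2: interpolation.** Let $\mathbf G'$ be an independent copy of $\mathbf G$, and let $\chi(u)=\sqrt{1+u^2}-1$. Put
$$\varphi(\theta)=\mathbb E\chi(I_\theta),\qquad I_\theta=\mathcal F(\mathbf J_\theta)-\mathcal F(\mathbf J[L]+b\mathbf G').$$
By (4.3) and Gaussian concentration given the $x_i$, we have $\varphi(\pi/2)\to0$. So it suffices to show that $\varphi(0)-\varphi(\pi/2)\to0$, for then $I_0$ and $I_{\pi/2}$ are both $o_P(1)$.

Fix $\theta$. Let $h=\mathbf J_\theta\sigma$, $\tilde h=\tilde{\mathbf J}_\theta\sigma$ and $\bar\psi=\int\psi\,d\mu_{\mathbf J_\theta}(\omega)$. Let $\langle\cdot\rangle$ be the Gibbs average with weight $e^{H}$, where $H=nF(\bar\psi)$. Define the bounded vectors
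$$\tau_i=\nabla_h[\nabla F(\bar\psi)\cdot\psi](\ell(x_i),\sigma_i,h_i),$$
where $\nabla_h$ acts on the last argument of $\psi$. Then $\partial_\theta H=\sum_i\tau_i\cdot\tilde h_i$. The vertices are exchangeable, so
$$\varphi'(\theta)=\mathbb E\big[\chi'(I_\theta)\langle\tau_n\cdot\tilde h_n\rangle\big].$$
This is bounded by $C\,\mathbb EU_1(\tilde{\mathbf J}_\theta)\le C$. By dominated convergence, it is enough to prove that $\varphi'(\theta)\to0$ for each $\theta$.

**Step 3: removing one vertex.** Let $\mathcal G$ be generated by $x_1,\dots,x_{n-1}$ and the entries of $\mathbf G,\mathbf G'$ with both indices below $n$. For $j<n$ let $h_j^0=h_j-J_{nj}\sigma_n$, and put
$$\bar\psi^0=\frac1n\sum_{j<n}\psi(\ell(x_j),\sigma_j,h_j^0),\qquad H^0=nF(\bar\psi^0).$$
The Gibbs average $\langle\cdot\rangle_0$ with weight $e^{H^0}$, on the same configuration space, is $\mathcal G$-measurable.

We have $|H-H^0|\le C(1+\sum_j|J_{nj}|)=O_P(\sqrt n)$ uniformly in $\omega$. The same holds for the matrix built from $\mathbf G'$. Hence $\chi'(I_\theta)$ differs by $o_P(1)$ from a bounded $\mathcal G$-measurable variable.

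Taylor's formula gives
$$n(\bar\psi-\bar\psi^0)=\psi(\ell(x_n),\sigma_n,h_n)+\sum_{j<n}J_{nj}u_j+\sum_{j<n}J_{nj}^2c_j+O\Big(\sum_j|J_{nj}|^3\Big).$$
Here $u_j=\nabla_h\psi(\ell(x_j),\sigma_j,h^0_j)\sigma_n$, and both $u_j(\omega)$ and $c_j(\omega)$ are bounded and $\mathcal G$-measurable. Define
$$Y=\Big(h_n,\sum_{j<n}J_{nj}u_j\Big),\qquad\tau^*=\nabla_h[\nabla F(\bar\psi^0)\cdot\psi](\ell(x_n),\sigma_n,h_n),$$
$$\Delta=\nabla F(\bar\psi^0)\cdot\Big[\psi(\ell(x_n),\sigma_n,h_n)+\sum_{j<n}J_{nj}u_j+\frac vn\sum_{j<n}c_j\Big].$$
By Lemma 4.3, the event $\{\sum_jJ_{nj}^2\le v+1\}$ has probability tending to one. On this event, for configurations with $|Y|\le2M$, both $H-H^0$ and $\Delta$ are bounded by a constant $C_M$. Moreover
$$|H-H^0-\Delta|+|\tau_n-\tau^*|\le C_M\Big(\Big|\sum_{j<n}c_j\Big(J_{nj}^2-\frac vn\Big)\Big|+\sum_j|J_{nj}|^3+\frac1n\Big).\tag{4.4}$$
By Lemma 4.3 again, the $\langle\cdot\rangle_0$-average of the right side tends to zero in $L^1$.

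**Step 4: truncation.** We claim that
$$\mathbb E\langle|Y|\rangle_0+\mathbb E\langle|Y|\rangle\le C.\tag{4.5}$$
For the first term, use $\mathbb E'|Y|\le C(V_1(L)+V_1(R)+1)$ and Lemma 4.1.

For the second, let $B_j=\nabla_h\psi(\ell(x_j),\sigma_j,h_j)$. Then $|u_j-B_j\sigma_n|\le C|J_{nj}|$, and so
$$|Y|\le|h_n|+C\Big|\sum_jJ_{nj}B_j\Big|+C\sum_jJ_{nj}^2 .$$
By exchangeability, the first two terms have $\mathbb E\langle\cdot\rangle$-average at most $C\,\mathbb EU_1(\mathbf J_\theta)$. The third has bounded mean. This proves (4.5).

Let $\kappa$ clip each coordinate to $[-M',M']$. By exchangeability and (4.2), $\mathbb E\langle|\tilde h_n-\kappa(\tilde h_n)|\rangle\le\epsilon(M')$, where $\epsilon(M')\to0$ as $M'\to\infty$. Let $\zeta=\zeta(Y)\in[0,1]$ be Lipschitz, equal to $1$ for $|Y|\le M$ and to $0$ for $|Y|\ge2M$. Set
$$N=\langle\zeta e^\Delta\,\tau^*\cdot\kappa(\tilde h_n)\rangle_0,\qquad Z=\langle\zeta e^\Delta\rangle_0 .$$
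There is $c_M>0$ with $2c_M\zeta\le\zeta e^\Delta\le1/c_M$. Hence (4.5) gives $\mathbb P(Z<c_M)\le C/M$. Also $|N|\le CM'Z$.

If $\Delta,\tau^*$ were replaced by $H-H^0,\tau_n$, the ratio $N/Z$ would equal $\langle\zeta\,\tau_n\cdot\kappa(\tilde h_n)\rangle/\langle\zeta\rangle$. That quantity is within $CM'\langle1-\zeta\rangle$ of $\langle\tau_n\cdot\kappa(\tilde h_n)\rangle$. So (4.4) and (4.5) give
$$\limsup_n\mathbb E\Big|\langle\tau_n\cdot\tilde h_n\rangle-\frac N{\max(Z,c_M)}\Big|\le C\epsilon(M')+\frac{CM'}M .$$
We will let $M\to\infty$ and then $M'\to\infty$. For fixed $M$ and $M'$, approximate $1/\max(Z,c_M)$ uniformly on $[0,1/c_M]$ by a polynomial. In view of Step 3, it remains to prove that for each fixed $r\ge0$,
$$\mathbb E'[NZ^r]=o_P(1).\tag{4.6}$$

**Step 5: replicas.** The left side of (4.6) is an average, over $\omega^0,\dots,\omega^r$ drawn from $\langle\cdot\rangle_0$, of
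$$\mathbb E'\Big[\Gamma\big((\ell^s(x_n),Y(\omega^s))_{s\le r}\big)\cdot\kappa(\tilde h_n(\omega^0))\Big].\tag{4.7}$$
The function $\Gamma$ depends on $\mathcal G$ and on the replicas. It is bounded and Lipschitz, with deterministic constants. We show that (4.7) is $o_P(1)$ uniformly in the replicas.

For $j<n$, let $v_j$ be the bounded vector that lists $\sigma^s_j$ and $u_j(\omega^s)$ for all $s\le r$. Put
$$S_L=\sum_j\mathbf J[L]_{nj}v_j,\qquad S_R=\sum_j\mathbf J[R]_{nj}v_j,\qquad S_G=b\sum_j\mathbf G_{nj}v_j .$$
Then $(Y(\omega^s))_s=S_L+\cos\theta\,S_R+\sin\theta\,S_G$, while $\tilde h_n(\omega^0)$ is a subvector of $-\sin\theta\,S_R+\cos\theta\,S_G$. Given $\mathcal G$, the vector $S_G$ is independent of $x_n$ and is centered Gaussian with covariance $\mathbf C=\frac{b^2}n\sum_jv_jv_j^\top$.

For any vector $z$ we have $z\cdot S_L=\langle\xi,\phi(x_n)\rangle$ with $|\xi|\le C|z|\,\|\Phi^0\|/\sqrt n$. Here $\Phi^0$ consists of the first $n-1$ rows of $\Phi$. Consider the functions
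$$w=\exp\Big(\mathrm i\langle\xi,\phi\rangle+\mathrm i\sum_{s\le r}z_s\cdot\ell^s\Big),\qquad|\xi|,|z_s|\le T,\quad\ell^s\in\mathcal L_n .$$
They satisfy the hypothesis of Proposition 4.5, because $D=O(n)$ and $\phi$ has orthonormal coordinates. Apply the proposition to coefficient vectors whose last coordinate is zero. A diagonal argument gives $T_n\to\infty$ and $\delta_n\to0$ such that, with probability tending to one, the supremum for $T=T_n$ is at most $\delta_n$. Intersect this $\mathcal G$-measurable event with $\{\|\Phi^0\|\le A\sqrt n\}$, where $A$ is fixed.

Take any sequence of realizations in these events, and any sequence of replicas. Pass to a subsequence along which $\mathbf C$ converges, $\Gamma$ converges locally uniformly, and $((\ell^s(x_n))_s,S_L)$ converges in law. Characteristic functions then show that $S_R$ converges jointly to a centered Gaussian vector with covariance $\lim\mathbf C$. This limit is independent of the limits of the labels and of $S_L$.

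In the limit, $S_R$ and $S_G$ are therefore independent Gaussian vectors with the same covariance. Hence $-\sin\theta\,S_R+\cos\theta\,S_G$ is symmetric and independent of all the arguments of $\Gamma$. Since $\kappa$ is odd, (4.7) tends to zero along the subsequence. So it tends to zero uniformly on our events. Letting $A\to\infty$ proves (4.6). ∎

### 4.2. Proof of Theorem 3.2

We first record a consequence of Theorem 3.1. With $\mathbf J=\mathbf J[L+R]$ and $\hat{\mathbf J}=\mathbf J[L]+b\mathbf G$,
$$e(\pm\mathbf J)=e(\pm\hat{\mathbf J})+o_P(1),\qquad e_0(\pm\mathbf J)=e_0(\pm\hat{\mathbf J})+o_P(1).\tag{4.8}$$
The first statement is (2.1) with $\Psi=\pm\frac12\int\sigma h\,d\mu$.

For the second, let $e^\beta(\mathbf A)$ be the maximum of $\sigma^\top\mathbf A\sigma/2n-\beta|\sum_i\sigma_i|/n$. Flipping at most $\delta n$ spins changes $\sigma^\top\mathbf A\sigma/2n$ by at most $2U_\delta(\mathbf A)$. So if $U_1(\mathbf A)\le\beta\delta$, then
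$$e_0(\mathbf A)-\beta/n\le e^\beta(\mathbf A)\le e_0(\mathbf A)+2U_\delta(\mathbf A).$$
Apply (2.1) to $e^\beta$ and use Lemma 4.4. Then let $\beta\to\infty$, followed by $\delta\to0$.

Next, suppose that $\|\mathbf A\|=O_P(1)$ and that the law of $\mathbf A$ is invariant under conjugation by diagonal sign matrices. A uniformly chosen maximizer is then uniform on $\{\pm1\}^n$, and so is within $o_P(n)$ flips of a balanced vector. Thus
$$e_0(\mathbf A)=e(\mathbf A)+o_P(1).\tag{4.9}$$

*Sufficiency.* Since $W$ takes values in $\{0,1\}$,
$$|K|\le p^{-1/2},\qquad\|K\|_4^4\le1/p,\qquad K^2-1=\frac{1-2p}{\sqrt{p(1-p)}}\,K.\tag{4.10}$$
So (3.1) and $np\to\infty$ give Assumption 1.1 with $L=0$, $R=K$ and $b=1$. The equivalence follows from Theorem 3.1. By (1.1) and $np=o(\Theta)$,
$$\frac{\mathsf e/2-\mathrm{MinBis}}\Theta=e_0(\mathbf J[K])+o(1),\qquad e_0(-\mathbf J[K])-o(1)\le\frac{\mathrm{MaxCut}-\mathsf e/2}\Theta\le e(-\mathbf J[K])+o(1).\tag{4.11}$$
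The cut formulas now follow from (4.8) and (4.9).

*Necessity.* Suppose that $\sqrt n\|K\|_\square\ge c>0$ along a subsequence. Choose $\pm1$-valued functions $g_1,g_2$ with $\mathbb E\,g_1Kg_2\ge\|K\|_\square/2$, and identify them with their vectors of values at the $x_i$.

The statistic $g_1^\top\mathbf J[K]g_2/n$ has mean at least $(\frac12-o(1))\sqrt n\|K\|_\square$. Its variance is at most
$$C\big(\|Kg_1\|_2^2+\|Kg_2\|_2^2+1/n\big)\le C\big(p^{-1/2}\|K\|_\square+1/n\big),$$
where we used $\|Kg\|_2^2\le\|Kg\|_\infty\|Kg\|_1$. The variance is negligible compared with the squared mean. So the statistic exceeds $c/3$ with probability tending to one.

Now consider
$$\max_{\sigma\in\{\pm1\}^n}\frac1n\big[g_1^\top\mathbf A\sigma-\beta|\sigma-g_2|^2\big],$$
which has the form in (2.1) with the single label $(g_1,g_2)$. For $\mathbf A=\mathbf J[K]$ it exceeds $c/3$ with probability tending to one. For $\mathbf A=\mathbf G$ it is at most $o_P(1)+\|\mathbf G\|^2/4\beta$. For large $\beta$ this contradicts (2.1). ∎

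### 4.3. Proof of Theorems 3.3 and 3.4

Let $s=\langle x,y\rangle/d$. Let $P_k$ be the Gegenbauer polynomials, normalized by $P_k(1)=1$, and let $N_k$ be the dimension of the space of spherical harmonics of degree $k$. The Funk–Hecke formula [24] gives
$$K=\sum_{k\ge1}\kappa_kN_kP_k(s),\qquad\kappa_k=\frac{\mathbb E[WP_k(s)]}{\sqrt{p(1-p)}} .$$
Here $N_kP_k(s)$ is the kernel of the projection onto the harmonics of degree $k$. In particular $N_1P_1(s)=\langle x,y\rangle$, and $\gamma=\sqrt n\,\kappa_1$. The next lemma is proved in Appendix C.

**Lemma 4.6.** There is an absolute constant $C_0\ge1$ such that, with $\rho=\sqrt{C_0\Lambda/d}$ and $d\ge3$:

1. $|\kappa_k|\le\sqrt{2p}\,\rho^j$ whenever $k\ge j$ and $1\le j\le\max(2,\Lambda)$;
2. $\kappa_k\ge0$ for $k\le t^2/4$;
3. if $p\to0$ and $\Lambda=o(d)$, then $t^2\sim2\Lambda$ and $\gamma\sim\gamma_n$.

Part 1 and (4.10) give
$$\|K^2-1\|_\square\le2\rho.\tag{4.12}$$

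*Proof of Theorem 3.3.* If $d\gg np\Lambda$, then $\sqrt n\|K\|_{\rm op}\le\sqrt{2np}\,\rho\to0$, and Theorem 3.2 applies.

Let $d\asymp np\Lambda$. Then $d=O(n)$, $\gamma=O(1)$ and $\rho\to0$. Take $L=\kappa_1\langle x,y\rangle$, $\phi(x)=x$ and $R=K-L$. We check the three parts of Assumption 1.1.

Part 1 holds because $\mathbf X$ has independent isotropic sub-Gaussian rows [25, Theorem 4.6.1]. Part 2 holds because $\sqrt n\|R\|_{\rm op}\le\sqrt{2np}\,\rho^2\to0$.

For part 3, put $a^2=\gamma^2d/n\le1$. Then $\|L\|_4^4\le3$, so $\|R\|_4^4=o(n)$ by (4.10). The kernel $L^2-a^2$ is a multiple of $P_2(s)$ with bounded $L^2$ norm, so its operator norm is $O(1/d)$. Also $\|LR\|_\square\to0$ by (A.2) below. Now $R^2=K^2-L^2-2LR$ and (4.12) give part 3 with $b^2=1-a^2$. Theorem 3.1 completes the proof. ∎

In the next two proofs we use that the edges are pairwise independent, which gives $\mathsf e=n^2p/2+o_P(\Theta)$. We also use $\rho\to0$.

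*Proof of Theorem 3.4(1).* By (4.11) we must evaluate $e_0(\mathbf J[K])$. Passing to subsequences, assume $\gamma_n\to\gamma_0\in[0,\infty]$. The case $\gamma_0=0$ follows from Theorem 3.3(1). Otherwise $d=O(np\Lambda)=o(n)$.

Suppose $0<\gamma_0<\infty$. By Theorem 3.3(2), (4.8) and (4.9),
$$e_0(\mathbf J[K])=\max_\sigma\Big[\frac{\sigma^\top\mathbf G\sigma}{2n}+\frac{\gamma_0|\mathbf X^\top\sigma|^2}{2n^2}\Big]+o_P(1).$$
The maximum on the right equals
$$\max_{u\in\mathbb R^d}\Big\{\max_\sigma\Big[\frac{\sigma^\top\mathbf G\sigma}{2n}+\frac{\langle\mathbf Xu,\sigma\rangle}n\Big]-\frac{|u|^2}{2\gamma_0}\Big\}.$$
With probability tending to one, the optimal $u$ lies in a fixed large ball.

Multiply each row of $\mathbf X$ by an independent radial factor, so that $\mathbf X$ becomes standard Gaussian. On the ball this changes the inner maximum by $O_P(d^{-1/2})$. For each fixed $u$, the inner maximum now has mean $\mathsf P(|u|)+o(1)$, uniformly on the ball. It also has Gaussian tails with variance parameter $O(1/n)$. It is Lipschitz in $u$ with constant $\|\mathbf X\|/\sqrt n$, and the ball has $\epsilon$-nets of size $e^{O(d)}=e^{o(n)}$. A union bound gives $e_0(\mathbf J[K])=\mathsf B(\gamma_0)+o_P(1)$.

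Suppose $\gamma_0=\infty$, and let $L=\kappa_1\langle x,y\rangle$. By (4.1),
$$U_1(\mathbf J[K-L])=O_P(\sqrt{np}\,\rho^2+1)=o_P(\gamma).$$
By (A.1) below and $d=o(n)$,
$$\max_\sigma\frac{|\mathbf X^\top\sigma|}n=\max_{|u|=1}\frac1n\sum_i|\langle x_i,u\rangle|=\sqrt{2/\pi}+o_P(1).$$
Apply (4.9) to $\mathbf J[L]/\gamma$. This gives $e_0(\mathbf J[K])=(1+o_P(1))\gamma/\pi$, and $\gamma/\pi\sim\mathsf B(\gamma_n)$ by Lemma 2.2. ∎

*Proof of Theorem 3.4(2).*

**Step 1: splitting the kernel.** Let $m\ge0$ be the least integer with $np\,\rho^{2(m+1)}\le1/\Lambda$. If $m\ge1$, then $\rho^{-2m}<np\Lambda\le n$. Under either extra hypothesis it follows that $m=o(\Lambda)$. Put
$$K^{\rm lo}=\sum_{k=1}^m\kappa_kN_kP_k(s),\qquad R=K-K^{\rm lo},\qquad D_m=\sum_{k=0}^mN_k .$$
By Lemma 4.6, $K^{\rm lo}$ is positive semidefinite and $\sqrt n\|R\|_{\rm op}\le\sqrt{2/\Lambda}\to0$.

We use $N_k\le(2d)^k/k!$ for $k\le d$, and $\sum_{k\le m}y^k/k!\le(ey/m)^m$ for $y\ge m\geq1$. Since $m=o(\Lambda)$, we have $(2eC_0\Lambda/m)^m=p^{-o(1)}$. Hence, for $m\geq1$,
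$$\|K^{\rm lo}\|_2^2\le2p\Big(\frac{2eC_0\Lambda}m\Big)^m\to0,\qquad D_m\le\rho^{-2m}\Big(\frac{2eC_0\Lambda}m\Big)^m\le np^{1-o(1)}=o(n).$$
Both conclusions are trivial for $m=0$. By Cauchy–Schwarz,
$$\sup|K^{\rm lo}|=K^{\rm lo}(x,x)\le\sqrt{D_m}\,\|K^{\rm lo}\|_2=o(\sqrt n).$$
Together with (4.10) and (4.12), these bounds give $\|R\|_4^4=o(n)$ and $\|R^2-1\|_\square\to0$. By Theorem 3.1, $\mathbf J[R]$ is equivalent to $\mathbf G$.

Let $\mathbf M$ be the positive semidefinite matrix $(n^{-1/2}K^{\rm lo}(x_i,x_j))_{i,j}$. Its diagonal entries all equal some $\epsilon_n\to0$, and
$$\mathbf J[K]=\mathbf J[R]+\mathbf M-\epsilon_n\mathbf I.\tag{4.13}$$
Therefore $e(-\mathbf J[K])\le e(-\mathbf J[R])+\epsilon_n=P_*+o_P(1)$. With (4.11), this is the upper bound.

**Step 2: the optimizer does not see low degree functions.** Let $\mathcal H$ be the space spanned by the harmonics of degree at most $m$, and write $f^\flat=\max(-1,\min(1,f))$. Let $\sigma^*$ attain $e(-\mathbf J[R])$. We claim that
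$$\sup_{f\in\mathcal H}\frac1n\sum_i\sigma^*_if^\flat(x_i)=o_P(1).\tag{4.14}$$

The subgraphs of the functions $f^\flat$ form a class of VC dimension at most $D_m+1=o(n)$. So for fixed $\epsilon$, this class has $\epsilon$-nets of size $e^{o(n)}$ in $L^1$ of every probability measure. It follows that the functions $|f^\flat-g^\flat|$ obey a uniform law of large numbers [23, Theorems 9.1, 9.4 and 9.5]. Take as $\mathcal L_n$ such a net in $L^1(\nu)$. With probability tending to one, it is also a $2\epsilon$-net for the empirical measure.

For $y\in\mathbb R^n$ and $\beta>0$, let
$$E(y)=\mathbb E\max_\sigma\Big[-\frac{\sigma^\top\mathbf G\sigma}{2n}+\frac\beta n\langle y,\sigma\rangle\Big].$$
This function is convex and invariant under sign changes of the coordinates of $y$. So for $y\in[-1,1]^n$ and a standard Gaussian vector $g$, Jensen's inequality and Lemma 2.2 give
$$E(y)\le E(\mathbf 1)\le\mathbb E_gE\big(\sqrt{\pi/2}\,g\big)\le P_*+C\beta^2+o(1).$$
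Use Gaussian concentration and a union bound over the $e^{o(n)}$ labels, and then apply (2.1). We obtain
$$\max_{\ell\in\mathcal L_n,\ \sigma}\Big[-\frac{\sigma^\top\mathbf J[R]\sigma}{2n}+\frac\beta n\sum_i\ell(x_i)\sigma_i\Big]\le P_*+C\beta^2+o_P(1).$$
At $\sigma=\sigma^*$ the first term is $P_*+o_P(1)$. Hence the left side of (4.14) is at most $C\beta+2\epsilon+o_P(1)$. This proves the claim.

**Step 3: correcting the optimizer.** Let $\mathcal V=\{(f(x_i))_i:f\in\mathcal H\}$. It contains $\mathbf 1$ and the range of $\mathbf M$. By linear programming duality,
$$\min_{y\in[-1,1]^n,\ y\perp\mathcal V}\|y-\sigma^*\|_1=\sup_{u\in\mathcal V}\sum_i\min(u_i\sigma_i^*,\,2-u_i\sigma_i^*)\le\sup_{u\in\mathcal V}\sum_i\sigma_i^*u_i^\flat .$$
By (4.14), a minimizer $y$ satisfies $\|y-\sigma^*\|_1=o_P(n)$. Split $y-\sigma^*$ into its $\lfloor\delta n\rfloor$ largest coordinates and the rest. This gives
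$$\frac1n\|\mathbf J[R](y-\sigma^*)\|_1\le2U_\delta(\mathbf J[R])+\frac{\|y-\sigma^*\|_1}{\delta n}\,U_1(\mathbf J[R]).$$
By Lemma 4.4, the left side is $o_P(1)$. So $-y^\top\mathbf J[R]y/2n=P_*+o_P(1)$.

Since $\mathbf My=0$ and $\sum_iy_i=0$, equations (4.13) and (1.1) give
$$\mathrm{MaxCut}\ge\mathrm{cut}(y)\ge\frac{\mathsf e}2+(P_*-o_P(1))\Theta .\qquad∎$$

## 5. Discussion

We have extended the reduction of a kernel matrix to a standard invariant model from its eigenvalues to its partition problems. This determines both extremal cuts of sparse geometric graphs far below the dimension at which the geometry becomes detectable.

Several questions remain.

First, we prove only that $0<\gamma_c\le\pi P_*$, and we give no rates of convergence.

Second, consider fixed $p$ and $d\asymp n$. Theorem 3.3 reduces both cuts to the ground state energy of a Wishart matrix plus an independent GOE matrix, up to a scalar shift and a vanishing error in norm. This matrix has Haar distributed eigenvectors, like the model in [1]. A recent preprint [26] gives a variational formula for the ground state energy of such matrices. None of our proofs relies on it.

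Third, Theorem 3.4 does not cover bounded average degree, $d=O(\Lambda)$, or fixed $p$ with $d=o(n)$. In the last case low degree eigenvalues of the kernel can be negative, and Step 1 of the maximum cut proof no longer applies.

## Appendix A. Technical proofs of Lemmas 4.1–4.4

Let $\varepsilon_j$ be independent uniform signs. Symmetrization and contraction [21, Lemma 6.3 and Theorem 4.12] give, for any class of functions $f$,
$$\Big\|\sup_f\Big|\sum_j\big(|f(x_j)|-\mathbb E|f|\big)\Big|\Big\|_{L^2}\le4\Big\|\sup_f\Big|\sum_j\varepsilon_jf(x_j)\Big|\Big\|_{L^2}.\tag{A.1}$$

### A.1. Proof of Lemma 4.1

By duality, $V_1(Q)=n^{-1/2}\sup_{|g|\le1}\sum_j|Qg(x_j)|$, and $\mathbb E|Qg|\le\|Q\|_\square$. Apply (A.1) to the functions $Qg$. The supremum on its right side equals $\mathbb E_x|\sum_j\varepsilon_jQ(x,x_j)|$, whose $L^2$ norm is at most $\sqrt n\|Q\|_2$. This proves the first bound.

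For the second, let $B$ be a uniformly random subset of $\{1,\dots,n\}$, and let $\Pi_B$ be the corresponding coordinate projection. The diagonal of $\mathbf J[Q]$ vanishes, so
$$\mathbf J[Q]=4\,\mathbb E_B\,\Pi_B\mathbf J[Q]\Pi_{B^c}.$$
The functional $U_\delta$ is a seminorm and does not increase when rows or columns are set to zero. Hence $\|U_\delta(\mathbf J[Q])\|_{L^2}\le4\|U_\delta(\mathbf A)\|_{L^2}$, where $\mathbf A_{ij}=n^{-1/2}Q(y_i,x_j)$ and $(y_i)$ is an independent sample.

Condition on the $x_j$ and apply (A.1) to the functions $S^Q_\tau$, $\tau\in\mathcal T_\delta$, evaluated at the $y_i$. Their absolute means are at most $V_\delta(Q)$. The supremum on the right side of (A.1) is at most $\sqrt{\delta n}\,|\mathbf A^\top\varepsilon|$, and $\mathbb E|\mathbf A^\top\varepsilon|^2=n\|Q\|_2^2$. ∎

### A.2. Proof of Lemma 4.2

We use the factorization form of Grothendieck's theorem [22, Section 2]. For every real matrix $\mathbf A$ there are probability vectors $\alpha,\alpha'$ such that
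$$|f^\top\mathbf Ag|\le K_G\|\mathbf A\|_{\infty\to1}\|f\|_{L^2(\alpha)}\|g\|_{L^2(\alpha')}\quad\text{for all }f,g .$$

Choose a finite partition $(\mathcal X_i)$ of $\mathcal X$ such that the average $\bar R$ of $R$ over the cells $\mathcal X_i\times\mathcal X_j$ satisfies $\|R-\bar R\|_2\le1/n$. Apply the theorem to $\mathbf A_{ij}=\nu(\mathcal X_i)\nu(\mathcal X_j)\bar R_{ij}$, for which $\|\mathbf A\|_{\infty\to1}\le\|R\|_\square$.

Let $\delta=(\sqrt n\|R\|_\square)^{1/2}+1/n$. Let $\mathcal X'$ be the union of the cells with $\alpha_i+\alpha_i'\le2\nu(\mathcal X_i)/\delta$. Its complement has measure at most $\delta$. For $R'=R\,1_{\mathcal X'\times\mathcal X'}$ we get
$$\|R'\|_{\rm op}\le2K_G\|R\|_\square/\delta+1/n=o(n^{-1/2}).$$
Moreover,
$$\|R-R'\|_\square\le2\|R\|_\square,\qquad\|R-R'\|_2^2\le2b^2\delta+2\|R^2-b^2\|_\square\to0 .$$
Now (4.1) gives the claim about $U_1$. The identity $R^2-R'^2=(R-R')^2$ and the bound $|R'|\le|R|$ give part 3 of the assumption. ∎

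### A.3. Proof of Lemma 4.3

Let $R_2(y,y')=\mathbb E_xR(x,y)R(x,y')$. Then
$$\mathbb E_x(S^R_\tau)^2=\frac1n\sum_{j,l}\tau_j\tau_lR_2(x_j,x_l).$$
The off-diagonal part is at most $\sqrt n\,U_1(\mathbf J[R_2])$ in modulus. By (4.1), the mean of this bound is at most
$$4n\|R\|_{\rm op}^2+32\sqrt n\|R\|_{\rm op}\|R\|_2\to0 .$$
For the diagonal part, $\mathbb E|R_2(x_j,x_j)-b^2|\le\|R^2-b^2\|_\square\to0$. This proves part 1.

For part 2, expand $L$ in the coordinates $\phi_k$. This gives
$$\|LR\|_\square\le\frac{|\gamma|}{\sqrt n}\sup_{|g_1|,|g_2|\le1}\sum_k|\langle g_1\phi_k,R(g_2\phi_k)\rangle|\le\frac{|\gamma|D}{\sqrt n}\|R\|_{\rm op}\to0.\tag{A.2}$$
Thus the kernel $Q=(L+R\cos\theta)^2-a^2-b^2\cos^2\theta$ satisfies $\|Q\|_\square\to0$ and $\|Q\|_2=o(\sqrt n)$. By Lemma 4.1, $V_1(Q)/\sqrt n\to0$ in $L^2$. This controls the terms of $\sum_jc_j(J_{nj}^2-v/n)$ that do not involve $\mathbf G$.

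The remaining terms are centered under $\mathbb E'$. Their $\mathbb E'$-variance is at most
$$Cn^{-2}\sum_j\big(1+\mathbb E_x(L^2+R^2)(x,x_j)\big),$$
which does not depend on $c$ and has mean $O(1/n)$.

Finally, $\|R\|_3^3\le\|R\|_2\|R\|_4^2=o(\sqrt n)$, and the same holds for $L$. This gives the bound on third moments. ∎

### A.4. Proof of Lemma 4.4

For $\mathbf J[L]$ and $\mathbf G$, use $U_\delta(\mathbf A)\le\sqrt\delta\|\mathbf A\|$, together with $\|\mathbf J[L]\|\le|\gamma|\|\Phi\|^2/n$ and $\mathbb E\|\mathbf G\|^2\le C$.

For $\mathbf J[R]$, Lemma 4.2 lets us assume $\sqrt n\|R\|_{\rm op}\to0$. Then Lemma 4.3 gives $\mathbb EV_\delta(R)^2\le b^2\delta+o(1)$, and Lemma 4.1 gives the first claim.

Since $\mathbf A$ is symmetric, $\sum_{i\in S}|(\mathbf A\tau)_i|\le nU_\delta(\mathbf A)$ whenever $|S|\le\delta n$ and $\tau\in\mathcal T_1$. If $U_1(\mathbf A)\le\delta M$, at most $\delta n$ coordinates of $\mathbf A\tau$ exceed $M$ in modulus. So in all cases the supremum over $\tau$ in (4.2) is at most
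$$U_\delta(\mathbf A)+\frac{U_1(\mathbf A)^2}{\delta M}.$$
This proves (4.2) with $\limsup_n$ in place of $\sup_n$. Each fixed $n$ is covered by dominated convergence. ∎

## Appendix B. Technical proof of Proposition 4.5

Fix a deterministic $w$ with $|w|\le1$, and a deterministic $\tau$ with $\|\tau\|_\infty\le T$. Put
$$r_j(x,y)=\exp\Big(\frac{\mathrm i\tau_jR(x,y)}{\sqrt n}+\frac{b^2\tau_j^2}{2n}\Big).$$
Taylor's formula gives
$$r_j-1=\frac{\mathrm i\tau_jR}{\sqrt n}-\frac{\tau_j^2(R^2-b^2)}{2n}+O_T\Big(\frac{1+|R|^3}{n^{3/2}}\Big).$$
Hence for every complex function $g$ with $|g|\le e^{b^2T^2/2}$,
$$\mathbb E_y\big|\mathbb E_x[g(x)(r_j(x,y)-1)]\big|\le C_T\Big(\frac{\|R\|_\square}{\sqrt n}+\frac{\|R^2-b^2\|_\square}n+\frac{1+\|R\|_3^3}{n^{3/2}}\Big)=:\frac{\eta^2}n.\tag{B.1}$$
The number $\eta$ tends to zero and does not depend on $g$, $w$ or $\tau$.

Define functions $g_0=w,g_1,\dots,g_n$ recursively. *Accept* the index $j$ if
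$$\big|\mathbb E_x[g_{j-1}(x)(r_j(x,x_j)-1)]\big|\le\eta/n .$$
In that case set $g_j=g_{j-1}\,r_j(\cdot,x_j)$. Otherwise *reject* $j$ and set $g_j=g_{j-1}$.

We always have $|g_j|\le e^{b^2T^2/2}$, and $g_{j-1}$ depends only on $x_1,\dots,x_{j-1}$. By (B.1) and Markov's inequality, the conditional probability of rejecting $j$ is at most $\eta$. Therefore
$$\mathbb P(\text{at least }\epsilon n\text{ indices are rejected})\le2^n\eta^{\epsilon n}.\tag{B.2}$$
Let $\tau'$ be $\tau$ with the rejected coordinates set to zero. Then $g_n=w\exp(\mathrm iS^R_{\tau'}+b^2|\tau'|^2/2n)$. Telescoping gives $|\mathbb E_xg_n-\mathbb E_xw|\le\eta$, and so
$$\Big|\mathbb E_x\big[we^{\mathrm iS^R_{\tau'}}\big]-e^{-b^2|\tau'|^2/2n}\,\mathbb E_xw\Big|\le\eta.\tag{B.3}$$

Fix $\epsilon\in(0,1)$. Let $w$ range over an $\epsilon$-net of $\mathcal W_n$ consisting of functions bounded by $1$. Let $\tau$ range over the grid $(\epsilon\mathbb Z\cap[-T,T])^n$. There are $e^{O(n)}$ such pairs. Since $\eta\to0$, (B.2) shows that with probability tending to one, every pair has fewer than $\epsilon n$ rejections.

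On this event, take any element of $\mathcal W_n$ and any $\tau$ with $\|\tau\|_\infty\le T$. Approximate them by a pair from the net and the grid, and let $\tau'$ be the resulting accepted vector. Then $|\tau-\tau'|^2/n\le C_T\epsilon$. Part 1 of Lemma 4.3 is uniform in the coefficients, so it applies to the random vector $\tau-\tau'$ and gives
$$\mathbb E_x|S^R_\tau-S^R_{\tau'}|^2\le C_T\epsilon+o_P(1)$$
uniformly. With (B.3), the supremum in the proposition is at most $C_T\sqrt\epsilon+o_P(1)$. Let $\epsilon\to0$. ∎

## Appendix C. Proofs of Lemmas 2.2 and 4.6

### C.1. Proof of Lemma 2.2

Maximizing either term in the definition of $\mathsf P$ alone, or both separately, gives
$$\max\big(P_*,h\sqrt{2/\pi}\big)\le\mathsf P(h)\le P_*+h\sqrt{2/\pi}.$$
The stated bounds on $\mathsf B$ follow.

Next we compare two system sizes, in the spirit of [20]. In the SK model with $n+\lfloor h^2n\rfloor$ spins and couplings of unit variance, the expected maximum is $(P_*+o(1))(1+h^2)^{3/2}n^{3/2}$. Fix the last $\lfloor h^2n\rfloor$ spins to be $+1$. The other $n$ spins then feel independent Gaussian fields of variance $\lfloor h^2n\rfloor$, and the remaining term has mean zero. Hence
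$$\mathsf P(h)\le(1+h^2)^{3/2}P_* .$$
Using this bound for $h\le1$ and the linear bound for $h\ge1$, we get $\mathsf P(h)\le P_*+Ch^2$. So $\mathsf B(\gamma)=P_*$ for small $\gamma$.

The function $\mathsf B$ is clearly nondecreasing. It is also convex, since $\mathsf P$ is convex and $\mathsf B(\gamma)=\sup_{u\ge0}\{\mathsf P(\gamma u)-\gamma u^2/2\}$. Hence it is continuous. The claim about $\gamma_c$ follows from $\mathsf B(\gamma)\ge\gamma/\pi$. ∎

### C.2. Proof of Lemma 4.6

*Part 1.* Let $u$ be a coordinate of an independent uniform point on the unit sphere of $\mathbb R^{d-1}$. Laplace's integral representation [24, Chapter 2] reads
$$P_k(s)=\mathbb E_u\big(s+\mathrm i\sqrt{1-s^2}\,u\big)^k .$$
The base has modulus at most $\min(1,|s|+|u|)$. So for $k\ge j$ we have $|P_k(s)|\le\mathbb E_u(|s|+|u|)^j$.

Both $s$ and $u$ have $L^r$ norm at most $C\sqrt{r/d}$. Apply Hölder's inequality with $r=j+\Lambda\le C\Lambda$:
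$$|\mathbb E[WP_k(s)]|\le p^{1-j/r}\big(C\sqrt{r/d}\big)^j\le p\big(eC\sqrt{r/d}\big)^j .$$
Dividing by $\sqrt{p(1-p)}$ proves part 1.

*Part 2.* The zeros of $P_k$ are the eigenvalues of a tridiagonal matrix with zero diagonal. The squares of its off-diagonal entries are
$$\frac{j(j+d-3)}{(2j+d-2)(2j+d-4)}\le\frac jd,\qquad1\le j<k .$$
So all zeros are smaller than $2\sqrt{k/d}$. If $k\le t^2/4$, then $P_k(s)>0$ wherever $W=1$.

*Part 3.* The variable $Z=\sqrt d\,s$ satisfies $\mathbb Ee^{\lambda Z}\le e^{\lambda^2/2}$. Jensen's inequality under the law conditioned on $Z\ge t$ gives
$$t\le\mathbb E[Z\mid Z\ge t]\le\inf_{\lambda>0}\Big(\frac\lambda2+\frac\Lambda\lambda\Big)=\sqrt{2\Lambda}.$$
In particular $t^2=o(d)$. Also $t\to\infty$, because $p\to0$ and $Z$ is asymptotically standard Gaussian.

The density of $Z$ is $c_d(1-z^2/d)^{(d-3)/2}$, with $c_d\to(2\pi)^{-1/2}$. Integrating it over $[t,t+1]$ gives $p\ge e^{-(1+o(1))t^2/2}$. Therefore $t^2\sim2\Lambda$ and $\mathbb E[Z\mid Z\ge t]\sim\sqrt{2\Lambda}$. Finally,
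$$\gamma=\sqrt{\frac{np}{(1-p)d}}\;\mathbb E[Z\mid Z\ge t]\sim\gamma_n .\qquad∎$$
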